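\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vanishing Order via Dirichlet Quotients]{On the Vanishing Order for Fractional Schr\"odinger Equations: A Short Proof via Dirichlet Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R\"uland's bound $C\lambda^{\frac{1}{2s}}+C$ on the vanishing order of eigenfunctions of a generalized Dirichlet-to-Neumann map on a closed Riemannian manifold, and of its analogue for $C^1$ potentials, for all $s\in(0,1)$. The dilations of a solution satisfy a first order evolution equation in a fixed Hilbert space, and the Dirichlet quotient of this equation is almost monotone. The argument uses only the weak formulation. It needs no Carleman estimate, no Rellich--Pohozaev identity, no boundary regularity and no earlier unique continuation theorem. We also show that the additive constant must in general involve the norm of the extension operator, a dependence missing from the original statement.
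\end{abstract}
\keywords{Order of vanishing, fractional Schr\"odinger equations, Dirichlet-to-Neumann map, frequency function, Dirichlet quotient}
\subjclass[2020]{35R11, 35B60, 58J50}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with how fast an eigenfunction of a nonlocal operator of order $2s$ can vanish at a point. Let $(M,g)$ be a smooth, compact, connected, $n$-dimensional Riemannian manifold without boundary, let $s\in(0,1)$ and set $a=1-2s$. Given a vector field $b$ and a function $c$ on $M\times\R_+$, both smooth and bounded, consider the extension problem of Caffarelli--Silvestre type \cite{CS}
\begin{equation}
\label{eq:ext}
\begin{split}
\p_y(y^a\p_y u)+y^a(\D_g u+b\cdot\nabla u+cu)&=0 \ \mbox{ in } M\times\R_+,\\
u&=w \ \mbox{ on } M\times\{0\},
\end{split}
\end{equation}
and the generalized Dirichlet-to-Neumann map
\[
\Lambda:H^s(M)\to H^{-s}(M),\qquad \Lambda w=-\lim_{y\to0}y^a\p_yu .
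\]
All functions are real-valued. We write $d\mu=y^a\,d\vol_g dy$ and $S_T=M\times(0,T)$.

The definition of $\Lambda$ presupposes that each $w\in H^s(M)$ has exactly one extension $u\in H^1(M\times\R_+,\mu)$. By the closed graph theorem there is then a constant $K\geq1$, independent of $w$, such that
\begin{equation}
\label{eq:K}
\|u\|_{L^2(S_1,\mu)}\leq K\|w\|_{H^s(M)} .
\end{equation}
The equation $\Lambda w=Vw$ is understood weakly, so that
\begin{equation}
\label{eq:weak}
\int_{S_1}\big(\nabla u\cdot\nabla\phi-(b\cdot\nabla u+cu)\phi\big)\,d\mu=\int_M Vw\,\phi(\cdot,0)\,d\vol_g
\end{equation}
for all $\phi\in H^1(S_1,\mu)$ which vanish near $y=1$.

For the Laplacian on $M$, Donnelly and Fefferman \cite{DF} bounded the vanishing order of an eigenfunction by a multiple of $\lambda^{\frac12}+1$. R\"uland \cite{Ru} found the corresponding estimate for $\Lambda$, using the following notion.

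\begin{defi}
The order of vanishing of $w\in L^2(M)$ at $p\in M$ is
\[
\limsup_{r\to0}\frac{\log\|w\|_{L^2(B_r(p))}}{\log r}.
\]
\end{defi}

\subsection{The Main Results}

Throughout, $C$ denotes a constant which depends only on $(M,g)$, $s$, $\|b\|_{L^\infty}$ and $\|c\|_{L^\infty}$. Our aim is an elementary proof of the following two statements.

\begin{prop}[Eigenfunctions]
\label{prop:eigen}
Let $0\neq w\in H^s(M)$ satisfy $\Lambda w=\lambda w$. Then at every point of $M$ the order of vanishing of $w$ is at most
\[
C|\lambda|^{\frac1{2s}}+C(1+\log K).
\]
If $c\leq0$, the term $\log K$ can be omitted.
\end{prop}

Spherical harmonics show that the exponent $\frac1{2s}$ is optimal. Proposition \ref{prop:eigen} is the case $V=\lambda$ of the next result, which does not require unique solvability of \eqref{eq:ext}.

\begin{prop}[$C^1$ potentials]
\label{prop:C1}
Let $V\in C^1(M)$. Let $u\in H^1(S_1,\mu)$, with trace $w\neq0$, satisfy \eqref{eq:weak}, and let $K\geq1$ be any number for which \eqref{eq:K} holds for this $u$. Then at every point of $M$ the order of vanishing of $w$ is at most
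\[
C\|V\|_{C^1}^{\frac1{2s}}+C(1+\log K).
\]
If $c\leq0$ and $u$ is a solution of \eqref{eq:ext} in $H^1(M\times\R_+,\mu)$, the term $\log K$ can be omitted.
\end{prop}

Since the first assertion only involves $S_1$, it applies to other conventions for the behavior of $u$ at infinity as well. For instance, for the fractional Laplacian ($b=c=0$, with constants extended by constants), $K$ depends only on $(M,g)$ and $s$.

These are Propositions 1.1 and 1.2 of \cite{Ru}, with one correction: there the term $\log K$ does not appear. We recover that formulation literally if $c\leq0$, and also, for arbitrary $b$ and $c$, as soon as $|\lambda|^{\frac{1}{2s}}\geq\log K$. In all cases the coefficient of $|\lambda|^{\frac1{2s}}$ has the dependence stated in \cite{Ru}, and the additive constant is independent of $\lambda$ and $w$. In general, however, the additive constant cannot be bounded in terms of $\|b\|_{L^\infty}$ and $\|c\|_{L^\infty}$.

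\begin{prop}[The term $\log K$ cannot be dropped]
\label{prop:example}
Let $M=\T^2=(\R/2\pi\mathbb Z)^2$ and $s=\frac12$. There is an absolute constant $C_0$ such that for every large integer $m$ there are smooth $b,c$ with $|b|,|c|\leq C_0$ for which \eqref{eq:ext} is uniquely solvable in $H^1$ for all data in $H^{\frac12}$, and for which $w=(1-\cos x_1)^m$ satisfies $\Lambda w=w$.
\end{prop}

The proofs of the sharp exponent for general $s$ that we know of rest on Carleman estimates. The one in \cite{Ru} uses a Carleman estimate with a convexified logarithmic weight, a refinement of it on annuli and the weak unique continuation principle. Carleman estimates also underlie Zhu's result for Steklov eigenfunctions \cite{Zhu15} and the parabolic extension by Arya and Banerjee \cite{AB}. Frequency functions were used by Fall and Felli \cite{FF} for qualitative unique continuation, and by Bellov\'a and Lin \cite{BL} for the Steklov problem, with a loss in the exponent.

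We work with a frequency function as well. In normal coordinates $x$ centered at $p\in M$, write $z=(x,y)$ and $u_r(z)=u(rz)$, and put
\[
\alpha=2+\|V\|_{C^1}^{\frac1{2s}},\qquad \omega(z)=1-|z|^2,
\]
\[
H_p(r)=\int_{B_1^+}u_r^2\,\omega^{\alpha-1}y^a\,dz,\qquad D_p(r)=\alpha+\frac{rH_p'(r)}{H_p(r)} .
\]
The following estimate takes the place of the Carleman inequality.

\begin{prop}[Monotonicity estimate]
\label{prop:mono}
There is $r_0\in(0,\frac12)$, depending only on $(M,g)$, $s$, $\|b\|_{L^\infty}$ and $\|c\|_{L^\infty}$, with the following property. If $u\in H^1(S_1,\mu)$ satisfies \eqref{eq:weak} and $H_p(r_0)>0$, then $H_p$ is positive and $C^1$ on $(0,r_0]$, and for $0<r\leq\rho\leq r_0$
\begin{gather}
0<D_p(r)\leq 8D_p(\rho),\label{eq:mono}\\
\int_{B_1^+}|\nabla u_r|^2\omega^\alpha y^a\,dz\leq4\alpha D_p(r)H_p(r).\label{eq:grad}
\end{gather}
\end{prop}

Several of the ingredients are borrowed. The weight $\omega^\alpha$ was introduced by Kukavica \cite{Ku}. The idea of tying $\alpha$ to the size of the potential is due to Zhu \cite{Zhu16}, who treated $-\D+V$ in this way. Variable coefficients were handled by Banerjee and Garofalo \cite{BG} and by Davey \cite{Da}, and we complete a square as in \cite{Da}. Dirichlet quotients come from the theory of backward uniqueness \cite{AN}, \cite{BT}; Camliyurt and Kukavica \cite{CK} combined them with similarity variables to bound vanishing orders for parabolic equations. From \cite{Ru} we keep the use of a trace inequality with a large parameter, the chain of balls (which goes back to \cite{DF}) and the final blow-up.

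The simplification has two sources. First, we read the weak formulation as an evolution equation in $\log r$. The boundary potential and the metric then become small perturbations of a single quadratic form, and the frequency can be differentiated for $H^1$ solutions without any integration by parts. Second, we take the blow-up limit on the whole half-space, where Caccioppoli's inequality replaces weak unique continuation.

Section \ref{sec:mono} contains the proof of Proposition \ref{prop:mono}. In Section \ref{sec:doubling} we bound $D_p$ uniformly in $p$, and in Section \ref{sec:van} we pass to the boundary values. The appendix, on which nothing else depends, proves Proposition \ref{prop:example}.

\subsection{Motivation}

Suppose that $g$ is flat and that $b,c,V$ vanish. Since $\nabla\omega^\alpha=-2\alpha\omega^{\alpha-1}z$, the function $v(t)=u(e^t\,\cdot)$ satisfies
\[
2\alpha\,\p_tv=2\alpha\,z\cdot\nabla v=-\omega^{1-\alpha}y^{-a}\,\nabla\cdot(\omega^\alpha y^a\nabla v)\quad\mbox{in }B_1^+ .
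\]
This is a backward heat equation for a symmetric operator in $L^2(\omega^{\alpha-1}y^adz)$. Hence the quotient of energy and mass increases, and the growth rate of $v$ is this quotient divided by $2\alpha$. By scaling, a boundary potential shifts the quotient by about $\|V\|^{\frac1s}$ and thus the rate by $\|V\|^{\frac1s}/\alpha$. Removing the weight costs a factor $e^{C\alpha}$. Our choice of $\alpha$ balances these two losses.

\subsection{Notation}

\begin{itemize}
\item $B_r(p)\subset M$ is the geodesic ball, and $B_r^+(p)\subset M\times\R_+$ is the half-ball centered at $(p,0)$ in the product metric. Without a center, $B_r\subset\R^n$ and $B_r^+\subset\R^{n+1}_+$ are Euclidean and centered at the origin. Integrals with respect to $dx$ are taken on $\{y=0\}$.
\item $d=n+1+a$ is the scaling dimension of the measure $y^adz$.
\item We use the classical trace theorem \cite{Li} in the form $\|\phi(\cdot,0)\|_{H^s(M)}\leq C_T\|\phi\|_{H^1(S_T,\mu)}$, where $C_T$ depends on $(M,g)$, $s$ and $T$.
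\end{itemize}

\section{Proof of the Monotonicity Estimate}
\label{sec:mono}

For $\phi,\psi\in H^1(B_1^+,y^adz)$ let
\[
\langle\phi,\psi\rangle=\int_{B_1^+}\phi\psi\,\omega^{\alpha-1}y^adz,\qquad
E(\phi)=\int_{B_1^+}|\nabla\phi|^2\omega^\alpha y^adz+\alpha^2\|\phi\|^2,
\]
where $\|\phi\|^2=\langle\phi,\phi\rangle$. We take $r_0$ less than half the injectivity radius and decrease it finitely many times below, always independently of $\alpha$.

\begin{proof}[Proof of Proposition \ref{prop:mono}]
\emph{Step 1: A trace inequality.}
By the Cauchy--Schwarz inequality, the squared oscillation of a function $\zeta$ on $(0,\ell)$ is at most $\frac{\ell^{2s}}{2s}\int_0^\ell|\zeta'|^2y^ady$. Moreover, $\inf\zeta^2$ is at most the mean of $\zeta^2$ with respect to $y^ady$. Hence
\begin{equation}
\label{eq:1D}
\sup_{(0,\ell)}\zeta^2\leq C\ell^{2s}\int_0^\ell\big(|\zeta'|^2+\ell^{-2}\zeta^2\big)y^ady .
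\end{equation}
For $x\in B_1$ put $\omega_0=1-|x|^2$, and apply \eqref{eq:1D} to $\phi(x,\cdot)$ with $\ell=\sqrt{\omega_0}/\alpha$. As $\alpha\ell\leq1$, this gives
\[
\alpha^{2s}\phi(x,0)^2\omega_0^\alpha\leq C\int_0^\ell\big(|\p_y\phi|^2\omega_0^\alpha+\alpha^2\phi^2\omega_0^{\alpha-1}\big)y^ady .
\]
For $y<\ell$ we have $\omega\geq(1-\alpha^{-2})\omega_0$, and $(1-\alpha^{-2})^\alpha\geq\frac12$. So we may replace $\omega_0$ by $\omega$ on the right at the cost of a factor $2$. Integration in $x$ yields
\begin{equation}
\label{eq:trace}
\alpha^{2s}\int_{B_1}\phi^2\omega^\alpha dx\leq CE(\phi).
\end{equation}

\emph{Step 2: The evolution equation.}
Let $A(x)=\operatorname{diag}(g^{-1}(x),1)$ in normal coordinates at $p$. Then $A(0)=I$, and $A(x)z=z$ by the Gauss lemma. Using test functions divided by $\sqrt{\det g}$ in \eqref{eq:weak} and rescaling, we obtain
\begin{equation}
\label{eq:scaled}
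\int A(rx)\nabla u_r\cdot\nabla\phi\;y^adz-r^{2s}\int V(rx)u_r\phi\,dx=r^2\int f(rz)\,\phi\,y^adz
\end{equation}
for $\phi$ supported in $\{|z|\leq r_0/r\}$. Here $f=b\cdot\nabla u+cu+A\nabla u\cdot\nabla\log\sqrt{\det g}$, so that $|f|\leq C(|\nabla u|+|u|)$.

Write $r=e^t\leq r_0$ and $v(t)=u_r$. For the rest of this proof, primes denote derivatives in $t$. Dilations act strongly continuously on $L^2(y^adz)$. Therefore $v$ is continuous with values in $H^1(B_1^+,y^adz)$ and is $C^1$ with values in $L^2(B_1^+,y^adz)$, with $v'=z\cdot\nabla v$. Define the symmetric forms
\[
q_t(\phi,\psi)=\int_{B_1^+}A(rx)\nabla\phi\cdot\nabla\psi\;\omega^\alpha y^adz-r^{2s}\int_{B_1}V(rx)\phi\psi\,\omega^\alpha dx+\alpha^2\langle\phi,\psi\rangle .
\]
By \eqref{eq:trace} and $\|V\|_{C^1}\leq\alpha^{2s}$, the map $t\mapsto q_t$ is $C^1$ into the bounded forms on $H^1(B_1^+,y^adz)$, and
\begin{equation}
\label{eq:forms}
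|q_t(\phi,\phi)-E(\phi)|+|q_t'(\phi,\phi)|\leq C(r+r^{2s})E(\phi)\leq Cr^sE(\phi).
\end{equation}
Set $Q=q_t(v,v)$ and $H=\|v\|^2=H_p(r)$. For small $r_0$ it follows that $\alpha^2H\leq E(v)\leq2Q$, and in particular $H\leq Q$.

Now use $\omega^\alpha\phi$, extended by zero, as the test function in \eqref{eq:scaled}. Since $A(rx)\nabla\omega^\alpha=-2\alpha\omega^{\alpha-1}z$, we obtain for all $\phi\in H^1(B_1^+,y^adz)$
\begin{equation}
\label{eq:evol}
q_t(v,\phi)=\langle F,\phi\rangle,\qquad F=2\alpha v'+\alpha^2v+h,
\end{equation}
where $h=r^2\omega f(r\,\cdot)$. The function $F$ is continuous in $t$ with respect to $\|\cdot\|$, and
\begin{equation}
\label{eq:h}
\|h\|^2\leq Cr^2E(v)\leq Cr^2Q .
\end{equation}

\emph{Step 3: The Dirichlet quotient.}
By \eqref{eq:evol} and the symmetry of the forms,
\[
Q(t)-Q(\tau)=\big\langle F(t)+F(\tau),v(t)-v(\tau)\big\rangle+(q_t-q_\tau)\big(v(t),v(\tau)\big).
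\]
Dividing by $t-\tau$, we see that $Q$ is $C^1$ and $Q'=2\langle F,v'\rangle+q_t'(v,v)$.

Let $(t_*,\log r_0]$ be the maximal interval on which $H>0$. On it put $N=Q/H$ and $G=F-Nv$. Then $\langle G,v\rangle=0$ by \eqref{eq:evol}, and $2\alpha v'$ differs from $G-h$ by a multiple of $v$. Hence, by \eqref{eq:forms} and \eqref{eq:h},
\begin{align*}
HN'&=2\langle G,v'\rangle+q_t'(v,v)=\frac1\alpha\langle G,G-h\rangle+q_t'(v,v)\\
&\geq-\frac{\|h\|^2}{4\alpha}-Cr^sQ\geq-Cr^sQ .
\end{align*}
Thus $(\log N)'\geq-Ce^{st}$. For small $r_0$ this gives $N(t)\leq2N(\tau)$ whenever $t\leq\tau$.

Taking $\phi=v$ in \eqref{eq:evol} gives $Q=\alpha H'+\alpha^2H+\langle h,v\rangle$, where $|\langle h,v\rangle|\leq CrQ$. For small $r_0$ we conclude that
\[
\tfrac12N(t)\leq\alpha D_p(e^t)\leq2N(t).
\]
This proves \eqref{eq:mono} on our interval, and also \eqref{eq:grad}, because $E(v)\leq2NH$. Finally, $(\log H)'\leq8D_p(r_0)$ there, so $H$ cannot reach zero at a finite $t_*$. Hence $t_*=-\infty$.
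\end{proof}

\section[Doubling]{Consequences of the Monotonicity Estimate: Doubling in the Bulk}
\label{sec:doubling}

From now on $u$ is as in Proposition \ref{prop:C1}. Fix $\delta=r_0/16$ and set
\[
\Theta=\frac{\|u\|_{L^2(S_1,\mu)}}{\|u\|_{L^2(S_\delta,\mu)}} .
\]
This number is finite since $w\neq0$.

\subsection{A Chain of Balls}

\begin{prop}[Doubling]
\label{prop:doubling}
For all $p\in M$ and $0<r\leq r_0/2$ we have $H_p(r)>0$ and $D_p(r)\leq\gamma$, where $\gamma=C(\alpha+\log\Theta)$. In particular,
\begin{equation}
\label{eq:doubling}
H_p(\rho)\leq(\rho/r)^\gamma H_p(r)\quad\mbox{for }0<r\leq\rho\leq r_0/2 .
\end{equation}
\end{prop}

\begin{proof}
Normalize $\|u\|_{L^2(S_1,\mu)}=1$. Let $I_p(r)=\int_{B_r^+(p)}u^2d\mu$ and $J(p)=\alpha-\log I_p(2\delta)\in[\alpha,\infty]$. Since $\omega\geq\frac34$ on $B_{1/2}^+$,
\begin{equation}
\label{eq:compare}
C^{-1}(3/4)^\alpha I_p(r/2)\leq r^dH_p(r)\leq CI_p(r)\leq C .
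\end{equation}
Suppose that $\dist(p,p')\leq2\delta$ and $J(p')<\infty$. Then $B_{2\delta}^+(p')\subset B_{4\delta}^+(p)$, so \eqref{eq:compare} gives
\[
H_p(8\delta)\geq e^{-CJ(p')},\qquad 0<H_p(16\delta)\leq C .
\]
By the mean value theorem, $D_p(\rho)\leq CJ(p')$ for some $\rho\in(8\delta,16\delta)$. Then \eqref{eq:mono} yields
\begin{equation}
\label{eq:step}
D_p(r)\leq CJ(p')\quad\mbox{for all }r\leq8\delta .
\end{equation}
Integrating $rH_p'/H_p\leq D_p$ from $2\delta$ to $8\delta$, we get $H_p(2\delta)\geq e^{-CJ(p')}$. By \eqref{eq:compare} this implies $J(p)\leq CJ(p')$.

The strip $S_\delta$ is covered by at most $C$ half-balls of radius $2\delta$. Hence $J(p_0)\leq\alpha+2\log\Theta+C$ for some $p_0\in M$. Every point of $M$ is reached from $p_0$ in at most $C$ steps of length at most $2\delta$, so $J\leq C(\alpha+\log\Theta)$ on $M$. Now apply \eqref{eq:step} with $p'=p$.
\end{proof}

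\subsection{The Mass Near the Boundary}

\begin{lem}
\label{lem:Theta}
We have $\Theta\leq C\alpha K$. If $c\leq0$ and $u$ is a solution of \eqref{eq:ext} in $H^1(M\times\R_+,\mu)$, then $\Theta\leq C$.
\end{lem}

\begin{proof}
Let $\eta(y)$ be a cut-off function which is $1$ for $y\leq\delta/2$ and $0$ for $y\geq\delta$. Testing \eqref{eq:weak} with $\eta^2u$ and using Young's inequality gives
\[
\int\eta^2|\nabla u|^2d\mu\leq C\int_{S_\delta}u^2d\mu+2\alpha^{2s}\int_Mw^2d\vol_g .
\]
By \eqref{eq:1D} with $\ell=\varepsilon/\alpha$ and $\varepsilon\leq\delta$, the last term is at most
\[
C\varepsilon^{2s}\int_{S_{\delta/2}}\big(|\nabla u|^2+\varepsilon^{-2}\alpha^2u^2\big)d\mu .
\]
Fix $\varepsilon$ so small that the gradient term can be absorbed. Then \eqref{eq:K} and the trace theorem give
\[
K^{-1}\|u\|_{L^2(S_1,\mu)}\leq\|w\|_{H^s(M)}\leq C\|u\|_{H^1(S_{\delta/2},\mu)}\leq C\alpha\|u\|_{L^2(S_\delta,\mu)} .
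\]

For the second claim, note that \eqref{eq:ext}, divided by $y^a$, is uniformly elliptic with bounded coefficients on $\{y\geq\delta/4\}$. The interior $L^2$--$L^\infty$ estimate \cite[Theorem 8.17]{GT} therefore gives
\[
\max_M|u(\cdot,T)|^2\leq C\int_{T-\delta/4}^{T+\delta/4}\int_Mu^2\,d\vol_g dy\quad\mbox{for }T\geq\delta/2 .
\]
Since $u\in L^2(\mu)$ and $\int_1^\infty y^ady=\infty$, the right hand side tends to zero along a sequence $T\to\infty$. As $c\leq0$, the maximum of $|u|$ over $M\times[\delta/2,T]$ is attained on the boundary. Hence $|u|\leq\max_M|u(\cdot,\delta/2)|\leq C\|u\|_{L^2(S_\delta,\mu)}$ for $y\geq\delta/2$, and so $\Theta\leq C$.
\end{proof}

\section{Bounds on the Order of Vanishing}
\label{sec:van}

Estimate \eqref{eq:doubling} bounds the vanishing order of $u$. It remains to show that the trace $w$ does not vanish faster than $u$.

\subsection{A Liouville Lemma}

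For $m\in\mathbb Z$ let $\mathcal P_m$ be the space of functions $U$ on $\R^{n+1}_+$ which lie in $H^1(B_R^+,y^adz)$ for every $R$, satisfy $\int_{B_R^+}U^2y^adz=O(R^m)$ as $R\to\infty$, and solve
\begin{equation}
\label{eq:flat}
\int\nabla U\cdot\nabla\phi\;y^adz=0\quad\mbox{for all }\phi\in H^1(\R^{n+1}_+,y^adz)\mbox{ with bounded support.}
\end{equation}

\begin{lem}
\label{lem:Liouville}
If $U\in\mathcal P_m$ has zero trace on $B_1$, then $U=0$.
\end{lem}

\begin{proof}
This is clear for $m<0$. We argue by induction, using the standard device of tangential differentiation. Testing \eqref{eq:flat} with $\eta^2U$, for a cut-off function $\eta$, gives Caccioppoli's inequality
\[
\int_{B_R^+}|\nabla U|^2y^adz\leq CR^{-2}\int_{B_{2R}^+}U^2y^adz .
\]
The difference quotients of $U$ in a direction $x_i$ also solve \eqref{eq:flat}. By the same inequality they are bounded in each $H^1(B_R^+,y^adz)$, and so they converge weakly there to $\p_{x_i}U$. Thus $\p_{x_i}U$ belongs to $\mathcal P_{m-2}$ and has zero trace on $B_1$. By induction it vanishes, so $U=U(y)$. Now \eqref{eq:flat} says that $\int_0^\infty U'\zeta'y^ady=0$ for all $\zeta\in C_c^\infty([0,\infty))$. Since $\zeta'$ can be any test function on $(0,\infty)$, the function $U$ is constant, and hence zero.
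\end{proof}

\subsection{Proof of Propositions \ref{prop:eigen} and \ref{prop:C1}}

\begin{proof}
Fix $p\in M$ and let $U_r=u_r/\sqrt{H_p(r)}$, so that $\|U_r\|=1$. We claim that
\begin{equation}
\label{eq:claim}
\liminf_{r\to0}\int_{B_1}U_r^2\,dx>0 .
\end{equation}
Let $R\geq1$ and $2Rr\leq r_0/2$. We have $u_r(z)=u_{2Rr}(z/2R)$, and $\omega\geq\frac34$ on $B_{1/2}^+$. Hence \eqref{eq:grad} and Proposition \ref{prop:doubling} give
\begin{equation}
\label{eq:growth}
\int_{B_R^+}\big(U_r^2+|\nabla U_r|^2\big)y^adz\leq C'R^d\,\frac{H_p(2Rr)}{H_p(r)}\leq2^\gamma C'R^{d+\gamma},
\end{equation}
where $C'$ depends on $\alpha$ and $\gamma$, but not on $r$ or $R$.

Suppose that the integral in \eqref{eq:claim} tends to zero along a sequence $r_j\to0$. By \eqref{eq:growth}, a subsequence of $U_{r_j}$ converges weakly in every $H^1(B_R^+,y^adz)$ to a function $U$. Passing to the limit in \eqref{eq:scaled}, divided by $\sqrt{H_p(r)}$, we obtain \eqref{eq:flat}. So $U\in\mathcal P_m$ for any integer $m\geq d+\gamma$. The trace is weakly continuous by \eqref{eq:1D}, so $U$ has zero trace on $B_1$. Lemma \ref{lem:Liouville} gives $U=0$.

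On the other hand, the convergence is strong in $L^2(B_1^+,y^adz)$. Indeed, Rellich's theorem applies on $\{y>\varepsilon\}$, while \eqref{eq:1D} with $\ell=1$ shows that $\int_{B_1^+\cap\{y<\varepsilon\}}U_{r_j}^2y^adz=O(\varepsilon^{2-2s})$ uniformly in $j$. Thus $\|U\|=1$. This contradiction proves \eqref{eq:claim}.

By \eqref{eq:claim} and \eqref{eq:doubling} there are $\varepsilon_1,\varepsilon_2>0$, depending on $u$ and $p$, such that for all small $r$
\[
\int_{B_r(p)}w^2d\vol_g\geq\varepsilon_1r^nH_p(r)\geq\varepsilon_2r^{n+\gamma}.
\]
Hence the order of vanishing of $w$ at $p$ is at most $\frac12(n+\gamma)\leq C(\alpha+\log\Theta)$. Lemma \ref{lem:Theta} now gives both assertions of Proposition \ref{prop:C1}. The choice $V=\lambda$ gives Proposition \ref{prop:eigen}.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:example} by building a solution which first grows like $e^{my}$ and then lowers its frequency one step at a time. Switching between modes is the method of the classical counterexamples to unique continuation \cite{Mi}, \cite{Me}; see \cite{KLP} for a recent version on $\T^2\times\R_+$. In this section $\D$ is the flat Laplacian in $(x_1,x_2,y)$.

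\begin{proof}[Proof of Proposition \ref{prop:example}]
Fix a smooth $\chi:\R\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let $k_0\in\mathbb N$ and $C_1$ be large absolute constants. Call a smooth function $u$ \emph{admissible} at a point if near that point $\D u+b\cdot\nabla u=0$ for some smooth $b$ with $|b|\leq C_1$. This is the case wherever $|\D u|<C_1|\nabla u|$, with $b=-\D u\,\nabla u/|\nabla u|^2$. If $u$ is admissible everywhere, a partition of unity produces a single such $b$.

\emph{Step 1: Lowering the frequency.}
Let $k\geq k_0$, $\kappa=k+2$ and $\varepsilon=\frac{\kappa^2-k^2}{9k^2-\kappa^2}\leq\frac1k$. The function $\varphi(\theta)=\cos k\theta+\varepsilon\cos3k\theta$ satisfies
\[
\varphi''+\kappa^2\varphi=8(k+1)\sin k\theta\sin2k\theta,\qquad
\varphi'=-k\sin k\theta\,(1+3\varepsilon+6\varepsilon\cos2k\theta).
\]
Hence $\varphi''+\beta\varphi'+\kappa^2\varphi=0$ for a smooth periodic $\beta$ with $|\beta|\leq10$. For $T$ large depending on $k$, set $\sigma(y)=\exp\big(ky+2\int_0^y\chi(t-T)\,dt\big)$ and $P=P_1+P_2$, where
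\begin{align*}
P_1&=\chi(y-T)\,e^{(k+1)y}\cos((k+1)x_1),\\
P_2&=\chi(-y-T)\,\sigma(y)\big(\cos kx_2+\varepsilon\chi(y-T)\cos3kx_2\big).
\end{align*}
Then $P=e^{(k+1)y}\cos((k+1)x_1)$ for $y\leq-T-1$, and $P$ is a nonzero multiple of $e^{ky}\cos kx_2$ for $y\geq T+1$. Both functions are harmonic. In between, $P$ is admissible:
\begin{itemize}
\item For $|y|<T$ we have $P_2=e^{\kappa y}\varphi(x_2)$, so $\D P+\beta(x_2)\p_{x_2}P=0$.
\item For $-T-1\leq y\leq-T$ we have $\D P_1=0$ and $|\nabla P_1|=(k+1)e^{(k+1)y}$. The first two derivatives of $P_2$ are $O_k(e^{-T})e^{(k+1)y}$.
\item For $T\leq y\leq T+1$ we have $k\sigma\leq\sigma'\leq(k+2)\sigma$ and $\sigma''=(k^2+O(k))\sigma$. As $\varepsilon\leq\frac1k$, this gives $|\D P_2|=O(k)\sigma$ and $|\nabla P_2|\geq(k-O(1))\sigma$, with absolute constants. The first two derivatives of $P_1$ are $O_k(e^{-T})\sigma$.
\end{itemize}
In the last two regions $|\D P|<C_1|\nabla P|$ once $T$ is large.

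\emph{Step 2: The solution.}
Let $m>k_0$ and write $w=(1-\cos x_1)^m=\sum_{j=0}^mw_j\cos jx_1$. The harmonic function
\[
w_0(1-y)+\sum_{j=1}^mw_j\big(\cosh jy-j^{-1}\sinh jy\big)\cos jx_1
\]
has value $w$ and $y$-derivative $-w$ at $y=0$. It is the sum of a nonzero multiple of $e^{my}\cos mx_1$ and a remainder which, together with its derivatives, is $O_m(e^{(m-1)y})$. Multiplying the remainder by $\chi(y-T)$, with $T$ large, preserves admissibility. We continue with the functions of Step 1 for $k=m-1,\dots,k_0$, translating in $y$, multiplying by constants and exchanging $x_1$ and $x_2$ as needed. This gives an admissible $u$ which is a multiple of $e^{k_0y}\cos k_0x_i$ for all $y$ beyond some $Y$. We may take $b=0$ near $y=0$ and for $y\geq Y+1$.

For $y\geq Y+1$ replace $e^{k_0y}$ by $e^{\vartheta(y)}$, where $\vartheta(Y+1)=k_0(Y+1)$ and $\vartheta'$ passes from $k_0$ to $-\sqrt{k_0^2+1}$ along a fixed smooth profile of unit length. Put $c=k_0^2-\vartheta''-(\vartheta')^2$ there, and $c=0$ for $y\leq Y+1$. Then $b$ and $c$ are bounded independently of $m$, and $(b,c)=(0,-1)$ for large $y$. With $L=\D+b\cdot\nabla+c$ we have $u\in H^1(\T^2\times\R_+)$, $Lu=0$, and $u=-\p_yu=w$ at $y=0$.

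\emph{Step 3: Unique solvability.}
The operator $L:H_0^1\to H^{-1}$ is a compact perturbation of $\D-1$, so it is Fredholm of index zero. It suffices to make it injective by an arbitrarily small change of $b$ and $c$ which preserves $Lu=0$.

Suppose that $0\neq\phi\in\ker L$, and choose $0\neq\psi\in\ker L^*$. By Aronszajn's theorem \cite{Ar}, a function annihilated by $L$ or $L^*$ which vanishes on an open set vanishes identically. So $\psi\neq0$ on a dense set. Moreover $u\nabla\phi-\phi\nabla u\not\equiv0$. Otherwise $\phi$ would be a multiple of $u$ on a ball and hence everywhere, which is impossible since $\phi$ has zero trace and $w\neq0$. Thus there is a smooth, compactly supported vector field $\xi$ such that the first order operator
\[
W\zeta=\xi\cdot(u\nabla\zeta-\zeta\nabla u)
\]
satisfies $\int\psi\,W\phi\neq0$. Clearly $Wu=0$.

Let $(\phi_i)$ and $(\psi_j)$ be bases of $\ker L$ and $\ker L^*$. By the Lyapunov--Schmidt reduction, for small $t$ the kernel of $L+tW$ is isomorphic to the kernel of a matrix $t\big(\int\psi_jW\phi_i\big)_{j,i}+O(t^2)$. This matrix is nonzero for small $t\neq0$, so the dimension of the kernel drops. After finitely many such perturbations the operator is invertible. Then $\Lambda$ is well defined, $u$ is the extension of $w$, and $\Lambda w=w$.
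\end{proof}

\begin{rmk}
These eigenfunctions vanish of order $2m+1$ at the origin, so $\Theta$ and $K$ grow at least exponentially in $m$. In \cite{Ru} a bound of the type of Lemma \ref{lem:Theta} is used tacitly in the proof of Corollary 3.1, where some half-ball of radius $r$ is taken to carry a fixed share of the mass of $M\times[0,4r]$.
\end{rmk}

\begin{thebibliography}{KLP25}

\bibitem[AB22]{AB}
V. Arya and A. Banerjee.
\newblock Quantitative uniqueness for fractional heat type operators.
\newblock arXiv:2203.13141, 2022.

\bibitem[AN67]{AN}
S. Agmon and L. Nirenberg.
\newblock Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space.
\newblock {\em Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem[Aro57]{Ar}
N. Aronszajn.
\newblock A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order.
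\newblock {\em J. Math. Pures Appl.}, 36:235--249, 1957.

\bibitem[BG16]{BG}
A. Banerjee and N. Garofalo.
\newblock Quantitative uniqueness for elliptic equations at the boundary of $C^{1,\mathrm{Dini}}$ domains.
\newblock arXiv:1605.02363, 2016.

\bibitem[BL14]{BL}
K. Bellov\'a and F.-H. Lin.
\newblock Nodal sets of Steklov eigenfunctions.
\newblock arXiv:1402.4323, 2014.

\bibitem[BT73]{BT}
C. Bardos and L. Tartar.
\newblock Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines.
\newblock {\em Arch. Rational Mech. Anal.}, 50:10--25, 1973.

\bibitem[CK17]{CK}
G. Camliyurt and I. Kukavica.
\newblock Quantitative unique continuation for a parabolic equation.
\newblock arXiv:1711.06730, 2017.

\bibitem[CS07]{CS}
L. Caffarelli and L. Silvestre.
\newblock An extension problem related to the fractional Laplacian.
\newblock {\em Comm. Partial Differential Equations}, 32:1245--1260, 2007.

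\bibitem[Dav25]{Da}
B. Davey.
\newblock A frequency function approach to quantitative unique continuation for elliptic equations.
\newblock arXiv:2506.19130, 2025.

\bibitem[DF88]{DF}
H. Donnelly and C. Fefferman.
\newblock Nodal sets of eigenfunctions on Riemannian manifolds.
\newblock {\em Invent. Math.}, 93:161--183, 1988.

\bibitem[FF13]{FF}
M. M. Fall and V. Felli.
\newblock Unique continuation property and local asymptotics of solutions to fractional elliptic equations.
\newblock arXiv:1301.5119, 2013.

\bibitem[GT01]{GT}
D. Gilbarg and N. S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Springer, 2001.

\bibitem[KLP25]{KLP}
S. Krymskii, A. Logunov, and F. Pagano.
\newblock Eigenfunctions with double exponential rate of localization.
\newblock arXiv:2501.15354, 2025.

\bibitem[Kuk00]{Ku}
I. Kukavica.
\newblock Quantitative uniqueness and vortex degree estimates for solutions of the Ginzburg--Landau equation.
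\newblock {\em Electron. J. Differential Equations}, 2000(61):1--15, 2000.

\bibitem[Lio59]{Li}
J.-L. Lions.
\newblock Th\'eor\`emes de trace et d'interpolation (I).
\newblock {\em Ann. Scuola Norm. Sup. Pisa}, 13:389--403, 1959.

\bibitem[Mes92]{Me}
V. Z. Meshkov.
\newblock On the possible rate of decay at infinity of solutions of second order partial differential equations.
\newblock {\em Math. USSR-Sb.}, 72:343--361, 1992.

\bibitem[Mil74]{Mi}
K. Miller.
\newblock Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients.
\newblock {\em Arch. Rational Mech. Anal.}, 54:105--117, 1974.

\bibitem[R{\"u}l14]{Ru}
A. R\"uland.
\newblock On some quantitative unique continuation properties of fractional Schr\"odinger equations: doubling, vanishing order and nodal domain estimates.
\newblock arXiv:1407.0817, 2014.

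\bibitem[Zhu13]{Zhu16}
J. Zhu.
\newblock Quantitative uniqueness of elliptic equations.
\newblock arXiv:1312.0576, 2013.

\bibitem[Zhu14]{Zhu15}
J. Zhu.
\newblock Doubling property and vanishing order of Steklov eigenfunctions.
\newblock arXiv:1407.1448, 2014.

\end{thebibliography}

\end{document}
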